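\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{theorem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
{\theorembodyfont{\rmfamily}\newtheorem{example}[theorem]{Example}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\di}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Orders of Multimagic Hypercubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent For every degree $n$ and dimension $d$ we determine all large orders of normal perfect $n$-multimagic hypercubes. Once the order exceeds $C_d^{\,n}$, a divisibility condition of Derksen, Eggermont and van den Essen is the only obstruction, and an exponential threshold cannot be avoided. We also prove that in each dimension the smallest order is $\exp(\Theta(\sqrt{n\log n}))$.
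\end{abstract}

\section*{Introduction}
Since Pfeffermann's example of 1891, people have searched for magic squares that stay magic when their entries are squared, cubed, and so on. For over a century the degree was raised one example at a time. Derksen, Eggermont and van den Essen \cite{DEE} then showed that every degree occurs in every dimension, and they ruled out certain orders for squares. Two questions remain: which orders occur, and how small can the order be?

Let $d\ge2$, put $[m]=\{1,\dots,m\}$ and write $\bar t=m+1-t$. For a non-zero $\eps\in\{0,\pm1\}^d$, a \emph{line} of direction $\eps$ in $[m]^d$ is a set $\{x(t):t\in[m]\}$, where $x_i(t)$ is $t$, $\bar t$ or a constant according as $\eps_i$ is $1$, $-1$ or $0$. A \emph{normal $n$-multimagic hypercube} of order $m$ is a filling of $[m]^d$ with $1,\dots,m^d$ such that, for each $j\le n$, all axis-parallel lines and all space diagonals have the same sum of $j$-th powers. It is \emph{perfect} if this holds for all lines. We call $m$ \emph{admissible} for $n$ if
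$$n\le p^{\,v_p(m)+1}-2\qquad\mbox{for every prime }p\mid m,$$
where $v_p$ is the $p$-adic valuation. This is the necessary condition found in \cite{DEE} for squares.

The published constructions for general $n$ are algebraic and give special orders. The squares of \cite{DEE} have order $q^n$ with $q\ge 2n-1$ prime, and the hypercubes have order $q^n$ for suitable $q$. Zhang, Chen and Lei \cite{ZCL} allowed prime powers $q$, and further families are in \cite{ZC}. The smallest order obtained in this way is $\exp((1+o(1))n\log n)$. More is known in low degree, for instance about bimagic squares of even order \cite{PLCX} and perfect magic cubes \cite{AH}. If the entries need only be distinct, Flores \cite{Flores} obtains $n$-multimagic squares of every order above $2n(n+1)$.

In this paper we prove the following, for every $d\ge2$.
\begin{itemize}
\item For $m\ge C_d^{\,n}$, a normal $n$-multimagic hypercube of order $m$ exists if and only if $m$ is admissible, and then there is a perfect one. The threshold cannot be lowered to $2^{n-1}$ (Theorem~\ref{large}).
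\item The smallest order $m>1$, for ordinary as well as for perfect hypercubes, satisfies
$$(2^{-1/2}-o(1))\sqrt{n\log n}\le\log m\le C'_d\sqrt{n\log n}$$
(Theorem~\ref{small}).
\end{itemize}
Our constants grow very quickly with $d$, and we do not settle individual small orders.

The main tool for hitting prescribed sums exactly is a Fourier argument in the spirit of Kuperberg, Lovett and Peled \cite{KLP}; see also \cite{LRV}. Their theorems need the number of variables to exceed a large power of the number of conditions. A hypercube has about $m^{d-1}$ lines and only $m^d$ cells, and for $d\ge3$ one can no longer permute the entries of a line without spoiling other directions. We therefore fill many small boxes, one direction at a time (section~\ref{s:box}). We then cut the hypercube into boxes of dimension $(3^d-1)/2$ in such a way that each line is a union of lines of boxes (section~\ref{s:cube}). The boxes are given slightly different averages, and this is what allows every admissible order (section~\ref{s:array}). The lower bounds adapt an argument of Boyd \cite{Boyd}, and the smallest order uses products of the kind introduced by Atkinson \cite{Atk}.

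\section{Preliminaries}\label{s:prel}
\subsection{Subset sums}
Write $\di t$ for the distance from $t\in\R$ to $\Z$. Let $T\ge2$, and let $\|\cdot\|$ be a norm on $\R^\ell$ with dual norm $\|\cdot\|_*$. We call the norm \emph{$T$-tame} if
$$\ell\le T\quad\mbox{and}\quad\|\theta\|_\infty\le\|\theta\|_*\le e^T\|\theta\|_\infty\ \mbox{ for all }\theta.$$
For such a norm put $\rho(\theta)=\min\{\|\theta'\|_*:\theta'\in\theta+\Z^\ell\}$. Non-zero integer vectors have dual norm at least $1$, so $\rho(\theta)=\|\theta\|_*$ when $\|\theta\|_*\le1/2$.

\begin{definition}
A random vector $W\in\Z^\ell$ is $T$-spread if always $\|W\|\le T$, and $\E\di{\theta\cdot W}\ge1/T$ whenever $\rho(\theta)\ge1/4$. A finite sequence is $T$-spread if a uniformly chosen term is.
\end{definition}
If $W$ is $T$-spread, then
\begin{equation}\label{linear}
\E\di{\theta\cdot W}\ge\min(2\rho(\theta),1)/T\qquad\mbox{for all }\theta.
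\end{equation}
Indeed, if $0<\|\theta\|_*=\rho(\theta)<1/4$, take an integer $j$ with $1/4\le j\rho(\theta)\le1/2$ and use $\di{jt}\le j\di t$.

\begin{lemma}\label{sample}
There is an absolute constant $c_0$ with the following property. Let the norm be $T$-tame, let $u\ge T^{c_0}$, and let $W_1,\dots,W_u$ be independent random vectors of norm at most $T$. Each of the following conclusions fails with probability at most $\exp(-u^{1/4})$.
\begin{itemize}
\item[i)] If all $W_j$ have mean zero, then $\|\sum W_j\|\le u^{2/3}$.
\item[ii)] If all $W_j$ are $T$-spread, then the sequence $W_1,\dots,W_u$ is $2T$-spread.
\end{itemize}
\end{lemma}
{\bf Proof.} i) The dual unit sphere has a $\frac12$-net with at most $5^T$ points, and $\|y\|\le2\max\theta\cdot y$ over this net. By Hoeffding's inequality the failure probability is at most $5^T\exp(-u^{1/3}/(8T^2))$.\\
ii) The set $\{\theta\in[0,1)^\ell:\rho(\theta)\ge1/4\}$ has a $1/(4T^2)$-net for $\|\cdot\|_*$ with at most $(5T^2e^T)^T$ points. At a point of the net, the average of the $\di{\theta\cdot W_j}$ is below $3/(4T)$ with probability at most $\exp(-u/(2T^2))$. Passing to the nearest point of the net changes this average by at most $1/(4T)$. A union bound gives the result. \hfill$\square$

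\begin{proposition}\label{subset}
There is an absolute constant $c$ with the following property. Let the norm be $T$-tame, let $u\ge T^c$, and let $W_1,\dots,W_u$ be independent, $T$-spread and of mean zero. With probability at least $1-\exp(-u^{1/5})$, every $y\in\Z^\ell$ with $\|y\|\le u^{3/4}$ is the sum of a subsequence of $W_1,\dots,W_u$.
\end{proposition}
{\bf Proof.} Put $v=\lfloor u/2\rfloor$. By Lemma~\ref{sample} we may fix an outcome $(w_j)$ in which $w_1,\dots,w_v$ and $w_{v+1},\dots,w_{2v}$ are $2T$-spread and $\|\sum_{j\le2v}w_j\|\le u^{2/3}$. We use only these $2v$ vectors.\\
i) By (\ref{linear}) and homogeneity, $\sum_{j\le v}|\theta\cdot w_j|\ge v\|\theta\|_*/T$ for all $\theta$. So the convex set $\{\sum_{j\le v}t_jw_j:|t_j|\le1/2\}$ contains the ball of radius $v/(2T)$. In particular it contains $y-\frac12\sum_{j\le2v}w_j$. Choose $(t_j)$ to be a vertex of the polytope of all representations of this vector. Then all but at most $\ell$ of the $t_j$ are $\pm1/2$. With $I=\{j\le v:t_j=1/2\}$ we get
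$$y-\sum_{j\in I}w_j=\tfrac12\sum_{j>v}w_j+y',\qquad\|y'\|\le T^2.$$
ii) By Fourier inversion, the proportion of subsequences of $w_{v+1},\dots,w_{2v}$ whose sum is this integer vector equals
$$\int_{[-1/2,1/2]^\ell}\cos(2\pi\theta\cdot y')\prod_{j>v}\cos(\pi\theta\cdot w_j)\,d\theta.$$
Put $\delta=1/(8T^2)$. If $\theta$ is in the domain and $\rho(\theta)\le\delta$, then $\|\theta\|_*\le\delta$ and the integrand is positive. The integrand is at least $1/2$ when $\|\theta\|_\infty\le e^{-T}\delta/u$. If $\rho(\theta)>\delta$, the average of $\di{\theta\cdot w_j}$ over $j>v$ is at least $\delta/T$ by (\ref{linear}). Since $|\cos\pi t|\le\exp(-\di t^2)$, the integrand then has absolute value at most $\exp(-v\delta^2/T^2)$. So the integral is at least
$$\tfrac12(e^{-T}\delta/u)^T-\exp(-v/(64T^6)),$$
which is positive if $c$ is large. \hfill$\square$

\medskip\noindent
We also need the Steinitz lemma in the form of \cite{GS}: for any norm on $\R^r$, vectors of norm at most $1$ with sum zero can be ordered so that all partial sums have norm at most $r$.

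\subsection{Moment vectors}
We use the labels $X=\{0,1,\dots,N-1\}$; adding $1$ to all entries does not affect the multimagic property. Fix a polynomial
$$G(z)=\prod_{i=1}^\kappa(1-z^{a_i})=\sum_{j=0}^{r+1}G_jz^j\qquad(a_i\ge1)$$
of degree $r+1\ge2$, and put $\Lambda=\sum|G_j|$. The basic example is $(1-z)^{n+1}$.

For $x\ge0$ let $\varphi(x)\in\Z^r$ consist of the coefficients of $z,\dots,z^r$ in the remainder of $z^x$ modulo $G$. Then $\varphi(0)=0$, and $\varphi(1),\dots,\varphi(r)$ is the standard basis. The function $f_\theta(x)=\theta\cdot\varphi(x)$ is the solution of the recurrence
\begin{equation}\label{rec}
\sum_jG_jf(x+j)=0
\end{equation}
with initial values $0,\theta_1,\dots,\theta_r$. Let $\mu$ be the average of $\varphi$ over $X$. A set $L\subseteq X$ is \emph{balanced} if $\sum_{x\in L}\varphi(x)=|L|\mu$.

If $\kappa\ge n+1$, then $x,x^2,\dots,x^n$ satisfy (\ref{rec}). So in that case a hypercube in which all lines are balanced is perfect $n$-multimagic.

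For $N>r$ we give $\R^r$ the norm whose dual is $\|\theta\|_*=\max_{x\in X}|f_\theta(x)|$. Thus $\|\varphi(x)\|\le1$ on $X$.

\begin{lemma}\label{moment}
Let $N\ge2(r+1)$ and $R\ge\max(16,r+1,\Lambda,\log N)$. Then the norm is $R^3$-tame. If $x$ is uniform in $X$, $a\in\R$ and $\rho(\theta)\ge1/4$, then $\E\di{f_\theta(x)-a}\ge R^{-4}$.
\end{lemma}
{\bf Proof.} i) Clearly $\|\theta\|_\infty\le\|\theta\|_*$. We have $G_{r+1-j}=(-1)^\kappa G_j$. So, up to sign and order, the coefficients of the quotient of $z^x$ by $G$ are the first coefficients of the power series $1/G$. For $x<N$ their absolute values sum to at most $N^\kappa$. Hence $\|\varphi(x)\|_1\le1+\Lambda N^\kappa\le e^{R^3}$, and the norm is tame.\\
ii) Put $g=f_\theta-a$ and suppose that $\eta=\E\di{g(x)}<R^{-4}$. The function $g$ satisfies (\ref{rec}), and $G(z)$ divides $G(z^h)$. Let $H=\lfloor N/(2r+2)\rfloor\ge N/(4R)$. For $x\in X$ and $1\le h\le H$ we get
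$$g(x)=-\sum_{j\ge1}G_j\,g(x\pm jh),$$
where we take the sign $+$ if $x<N/2$ and $-$ otherwise. All arguments lie in $X$. Averaging over $h$ gives $\di{g(x)}\le\Lambda N\eta/H\le4R^2\eta$. Since $f_\theta(x)=g(x)-g(0)$, there is a function $\tilde f\equiv f_\theta\pmod1$ on $X$ with $|\tilde f|<8R^{-2}$. For $\tilde f$ the left side of (\ref{rec}) is an integer of absolute value less than $1$, so it vanishes. Also $\tilde f(0)=0$. Therefore $\tilde f=f_{\theta'}$ on $X$ with $\theta'\in\theta+\Z^r$. This gives $\rho(\theta)<1/4$, a contradiction. \hfill$\square$

\section{A construction of multimagic boxes}\label{s:box}
A \emph{box} is a set $B=[s_1]\times\dots\times[s_k]$, and an \emph{$i$-line} of $B$ is a line parallel to the $i$-th axis. In the next theorem the boxes are regarded as disjoint, and their sides may differ from box to box.

\begin{theorem}\label{box}
There is an absolute constant $C$ with the following property. Let $k\ge2$ and
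\begin{equation}\label{Rcond}
R\ge\max(2^{k+2},\,r+1,\,\Lambda,\,\log N).
\end{equation}
Consider a family of $k$-dimensional boxes, with $N$ cells in total, whose sides satisfy
\begin{equation}\label{sides}
R^{C^i}\le s_i\le R^{C^i+1}\qquad(1\le i\le k).
\end{equation}
Suppose that each box $B$ has a vector $\nu_B\in\Q^r$ such that
$$s_i\nu_B\in\Z^r\mbox{ for all }i,\qquad\|\nu_B-\mu\|\le R^{-C-1},\qquad\sum_B|B|\nu_B=N\mu.$$
Then the cells can be labelled bijectively by $X$ so that $\varphi$ has sum $s_i\nu_B$ on every $i$-line of every box $B$.
\end{theorem}
{\bf Proof.} We take $C$ large compared with $c_0$ and $c$, and put $u=\lfloor R^C/4\rfloor$. A line is called \emph{correct} if it has the required sum.

\smallskip\noindent
i) We first choose a starting labelling. In each $1$-line, call the positions $2u+1,\dots,3u$ \emph{left} and the positions $3u+1,\dots,4u$ \emph{right}. An \emph{$i$-slice} $F$ of a box is obtained by fixing the last $k-i$ coordinates. For $j\le u$, its $j$-th \emph{corner} is $\{2j-1,2j\}\times\{1,2\}^{i-1}$. Let $c_j(F)$ be the sum of $(-1)^{x_1+\dots+x_i}\varphi(\mbox{label of }x)$ over this corner. We claim that some bijective labelling has the following properties.
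\begin{itemize}
\item[(a)] For every slice $F$ the sequence $c_1(F),\dots,c_u(F)$ is $2R^4$-spread.
\item[(b)] For every $1$-line $L$ of every box $B$, the error $E_L=\sum_L\varphi-s_1\nu_B$ has norm at most $R^{2(C+1)/3}+1$.
\item[(c)] For distinct $1$-lines $L,L'$, let $w_j$ be the value of $\varphi$ at the $j$-th left cell of $L'$ minus its value at the $j$-th right cell of $L$. Then every $y\in\Z^r$ with $\|y\|\le u^{3/4}$ is a subset sum of $w_1,\dots,w_u$.
\end{itemize}
Suppose first that the labels are independent and uniform. Conditioning on all labels but one and using Lemma~\ref{moment}, we see that each $c_j(F)$ and each $w_j$ is $R^4$-spread. By Lemma~\ref{sample} and Proposition~\ref{subset}, each single requirement then fails with probability at most $\exp(-u^{1/5})$.

A requirement involves at most $R^{C+1}\le\sqrt N$ cells, and independent labels on these cells are distinct with probability at least $1/2$. So for a uniformly random bijection it fails with probability at most $2\exp(-u^{1/5})$. There are at most $3N^2\le3e^{2R}$ requirements, and the claim follows.

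\smallskip\noindent
ii) Next we correct the $1$-lines. The $E_L$ are integer vectors with sum zero. By (b) and the Steinitz lemma we can order the $1$-lines as $L_1,\dots,L_q$ so that all partial sums $y_a=E_{L_1}+\dots+E_{L_a}$ have norm at most $u^{3/4}$. For each $a<q$, use (c) to exchange some right labels of $L_a$ with the corresponding left labels of $L_{a+1}$, so that the sum on $L_a$ changes by $-y_a$. The exchanges for different $a$ use different cells. The new error of $L_a$ is $E_{L_a}+y_{a-1}-y_a=0$, where $y_0=y_q=0$.

\smallskip\noindent
iii) Now let $1\le i<k$. Assume that all lines in the directions $1,\dots,i$ are correct, and that the corners of all $i$-slices still carry their starting labels. By ii) this holds for $i=1$.

Fix an $(i+1)$-slice of a box $B$. It is a stack of $i$-slices $F_1,\dots,F_s$ with $s=s_{i+1}$. Applying $\varphi$, we view each $F_b$ as an array on $Y=[s_1]\times\dots\times[s_i]$ with entries in $\Z^r$. The group $\mathfrak S={\rm Sym}(s_1)\times\dots\times{\rm Sym}(s_i)$ acts on such arrays and keeps their lines correct.

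Let $\mathcal L$ be the group of arrays $Y\to\Z^r$ with all line sums zero. Restriction to $Y^\circ=[s_1-1]\times\dots\times[s_i-1]$ identifies $\mathcal L$ with $(\Z^r)^{Y^\circ}$. We use the norm $\sum_{a\in Y^\circ}\|y_a\|$, for which $\rho(\theta)=\max_a\rho(\theta_a)$. Put $T=R^{10C^i}$. Since $|Y|\le R^{3C^i}$, this norm is $T$-tame. Moreover $s\ge T^{C/10}$.

Let $\sigma_j\in\mathfrak S$ interchange the values $2j-1$ and $2j$ of the first coordinate. For $3\le b\le s$ choose $\pi_b\in\mathfrak S$ and $j_b\in[u]$, all independently and uniformly, and put
$$W_b=\pi_b\sigma_{j_b}F_b-\pi_bF_b\in\mathcal L.$$
The $W_b$ are independent, have mean zero, and have norm at most $2|Y|$.

We show that $W_b$ is $T$-spread. Let $\rho(\theta)\ge1/4$, and choose $a\in Y^\circ$ with $\rho(\theta_a)\ge1/4$. Let $\tau_l$ interchange the values $1$ and $2$ of the $l$-th coordinate. The array
$$Z=(1-\tau_2)\cdots(1-\tau_i)(1-\sigma_{j_b})F_b$$
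is supported on the $j_b$-th corner, where its entries are $\pm c_{j_b}(F_b)$. Given $j_b$, the permutation $\pi_b$ maps this corner onto $\prod_l\{a_l,s_l\}$ with probability at least $|Y|^{-2}$. In that case $\theta\cdot\pi_bZ=\pm\theta_a\cdot c_{j_b}(F_b)$. On the other hand, $\pi_bZ$ is a signed sum of $2^{i-1}$ arrays, each distributed as $W_b$. By (a) we obtain
$$2^{i-1}\,\E\di{\theta\cdot W_b}\ge\E\di{\theta\cdot\pi_bZ}\ge\frac1{2R^4|Y|^2}.$$
Hence $\E\di{\theta\cdot W_b}\ge1/T$, as required.

\smallskip\noindent
iv) Regard $\nu_B$ as a constant array and put
$$E=F_1+F_2+\sum_{b\ge3}\pi_bF_b-s\nu_B.$$
Since $s\nu_B$ is integral, $E\in\mathcal L$. The entries of $F_b$ have average $\nu_B$, so $\pi_bF_b-\nu_B$ has mean zero and norm at most $2|Y|$. By Lemma~\ref{sample} and Proposition~\ref{subset}, with positive probability
$$\|E\|\le s^{2/3}+4|Y|\le(s-2)^{3/4}$$
and $-E=\sum_{b\in I}W_b$ for some $I\subseteq\{3,\dots,s\}$. Rearrange the labels of $F_b$ by $\pi_b\sigma_{j_b}$ if $b\in I$, and by $\pi_b$ for the other $b\ge3$. Now all $(i+1)$-lines of the stack are correct, and the earlier directions remain correct. We did not touch $F_1$ and $F_2$, so the corners of the stack carry their starting labels. Doing this in every $(i+1)$-slice completes the induction. \hfill$\square$

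\section{Finding Arrays with Zero Line Sums}\label{s:array}
If $D\mu$ is integral, the obvious choice in Theorem~\ref{box} is $\nu_B=\mu$, with all sides divisible by $D$. In section~\ref{s:cube} this would require a high power of $D$ to divide the order, which admissibility does not provide. The lemma below lets us use integral vectors $\nu_B$ instead.

Let $A$ be a finite set with an involution $\alpha\mapsto\bar\alpha$ and positive integer weights $w(\alpha)=w(\bar\alpha)$ of total $m$. Lines $\alpha\mapsto x(\alpha)$ in $A^d$ are defined as in the introduction. Let $\mathcal D$ be the set of non-zero $\eps\in\{0,\pm1\}^d$ whose first non-zero entry is $1$. Every line has a direction in $\mathcal D$.

\begin{lemma}\label{array}
There is a constant $b=b(d)$ with the following property. Let $S,S',J,D$ be positive integers with $\gcd(S,S')=1$ and $D\mid m$. Suppose that $A$ contains $bJ$ pairs $\alpha\ne\bar\alpha$ with $w(\alpha)=S$, and $bJ$ further pairs with $w(\alpha)=S'$. Then there is a function $h:A^d\to\Z$ with
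$$h\equiv1\pmod D,\qquad|h|\le(S+S')^b(m/J+D)^d,$$
and $\sum_\alpha w(\alpha)h(x(\alpha))=0$ for every line.
\end{lemma}
{\bf Proof.} For $\tau,\eps\in\mathcal D$ write $\tau\preceq\eps$ if $\tau$ agrees with $\eps$ or with $-\eps$ on $\supp\tau$.\\
i) Fix $\tau\in\mathcal D$ and put $U=\supp\tau$. For each non-empty $V\subseteq U$ choose elements $\alpha_V,\alpha'_V$ of weights $S,S'$, all from different pairs. Write $aS+a'S'=1$ with $|a|,|a'|\le S+S'$. For integers $y_V$ still to be chosen, define $g_i:A\to\Z$ $(i\in U)$ by
$$(g_i(\alpha_V),g_i(\alpha'_V))=\begin{cases}(ay_V,a'y_V)&\mbox{if }i=\min V,\\(1,1)&\mbox{if }i\in V,\ i\ne\min V,\end{cases}$$
and $g_i=0$ elsewhere. For non-empty $V\subseteq U$, the sum $\sum_\alpha w(\alpha)\prod_{i\in V}g_i(\alpha)$ equals $y_V$ plus one term for each $V'\supsetneq V$, and that term is $y_{V'}$ or $S+S'$. Working downwards from $V=U$, we choose $y_V=O_d(S+S')$ so that the sum is $1$ for $V=U$ and $0$ otherwise.

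Put $q(x)=\prod_{i\in U}g_i(x_i^{\tau_i})$, where $\alpha^{1}=\alpha$ and $\alpha^{-1}=\bar\alpha$. Consider a line of direction $\eps$ for which $V=U\cap\supp\eps$ is non-empty. If $\tau_i\eps_i$ is not constant on $V$, then $q$ vanishes on the line, because no chosen element is conjugate to a chosen element. If it is constant, the sums just prescribed apply. In both cases
\begin{equation}\label{gadget}
\sum_\alpha w(\alpha)q(x(\alpha))=\begin{cases}1&\mbox{if }\tau\preceq\eps,\\0&\mbox{otherwise.}\end{cases}
\end{equation}
ii) By induction on the size of the support there are integers $\gamma_\tau=O_d(1)$ with $\sum_{\tau\preceq\eps}\gamma_\tau=1$ for all $\eps\in\mathcal D$. For each $\tau$ construct $J$ functions $q_{\tau,1},\dots,q_{\tau,J}$ as in i), using new pairs every time. Choose multiples $\lambda_{\tau,j}$ of $D$ with $\sum_j\lambda_{\tau,j}=-m\gamma_\tau$ and $|\lambda_{\tau,j}|\le|\gamma_\tau|m/J+D$. Put
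$$q_\tau=\sum_j\lambda_{\tau,j}q_{\tau,j},\qquad h=\sum_{\mathcal F}\prod_{\tau\in\mathcal F}q_\tau,$$
where $\mathcal F$ runs through the subsets of $\mathcal D$ whose members have pairwise disjoint supports. The empty set contributes $1$, so $h\equiv1\pmod D$. For fixed $\tau$ at most one $q_{\tau,j}$ is non-zero at any point. Together with $|\mathcal F|\le d$ this gives the bound on $|h|$.\\
iii) Fix a line of direction $\eps$. Split each $\mathcal F$ as $\mathcal F_0\cup\mathcal F_1$, where $\mathcal F_0$ consists of the members whose support misses $\supp\eps$. The factors from $\mathcal F_0$ are constant on the line. We fix $\mathcal F_0$ and add up the weighted line sums of $\prod_{\tau\in\mathcal F_1}q_\tau$.

The empty $\mathcal F_1$ gives $m$. By (\ref{gadget}), the sets with one element give $-m\sum_{\tau\preceq\eps}\gamma_\tau=-m$; note that every $\tau\preceq\eps$ is compatible with $\mathcal F_0$. Larger sets give $0$, because for $\tau\in\mathcal F_1$ the value $q_\tau(x(\alpha))$ can be non-zero only if $\alpha$ lies in a pair used for $\tau$. So the total is zero. \hfill$\square$

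\section{Perfect multimagic hypercubes}\label{s:cube}
From now on, except in Example~\ref{rect}, $k=|\mathcal D|=(3^d-1)/2$ and $N=m^d$. Write $\mathcal D=\{\eps^{(1)},\dots,\eps^{(k)}\}$ and let $R$ satisfy (\ref{Rcond}). For $t=0,1$ choose sides $s_1^{(t)},\dots,s_k^{(t)}$ satisfying (\ref{sides}), and put
$$\Gamma_t=\Z/s_1^{(t)}\Z\times\dots\times\Z/s_k^{(t)}\Z.$$
Let $A$ be as in section~\ref{s:array}. Suppose that each $\alpha$ has a \emph{type} $t(\alpha)=t(\bar\alpha)\in\{0,1\}$ with $w(\alpha)=|\Gamma_{t(\alpha)}|$. Suppose also that at most one element satisfies $\alpha=\bar\alpha$, and that such an element has odd weight.

\begin{proposition}\label{cube}
Let $\nu:A^d\to\Q^r$ be such that $s_i^{(t)}\nu$ is integral for all $i$ and $t$, $\|\nu-\mu\|\le R^{-C-1}$ everywhere, and
\begin{equation}\label{target}
\sum_\alpha w(\alpha)\nu(x(\alpha))=m\mu
\end{equation}
for every line in $A^d$. Then $[m]^d$ has a bijective labelling by $X$ in which all lines are balanced.
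\end{proposition}
{\bf Proof.} The set $\{(\alpha,g):\alpha\in A,\ g\in\Gamma_{t(\alpha)}\}$ has $m$ elements, and its involution $(\alpha,g)\mapsto(\bar\alpha,-g)$ has at most one fixed point. So we can identify this set with $[m]$ in such a way that the involution becomes the reflection of $[m]$. Then $[m]^d$ is the disjoint union of the \emph{blocks} $\Gamma_{t(\alpha_1)}\times\dots\times\Gamma_{t(\alpha_d)}$, indexed by $(\alpha_1,\dots,\alpha_d)\in A^d$.

Fix a block and an index $i\le k$. Let $t$ be the type of $\alpha_j$ for the first $j\in\supp\eps^{(i)}$. For $g$ in the $i$-th factor of $\Gamma_t$, form the element of the block whose $j$-th coordinate is $\eps^{(i)}_jg$ if $t(\alpha_j)=t$, and $0$ otherwise. These elements form a cyclic group $H_i$ of order $s_i^{(t)}$. As $H_i$ involves only $i$-th factors, the sum $H_1+\dots+H_k$ is direct. Its cosets are therefore boxes, whose $i$-lines are the cosets of $H_i$.

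Give each of these boxes the vector $\nu(\alpha_1,\dots,\alpha_d)$ of its block. Summing (\ref{target}) over the lines of direction $(1,0,\dots,0)$, with weights $w(\alpha_2)\cdots w(\alpha_d)$, gives $\sum|B|\nu_B=N\mu$. So Theorem~\ref{box} provides a labelling.

Now take a line of direction $\eps^{(i)}$ in $[m]^d$, parametrized by $(\alpha,g)$. For fixed $\alpha$ it stays in one block $x(\alpha)$, where $\alpha\mapsto x(\alpha)$ is a line in $A^d$. In this block all moving coordinates have type $t(\alpha)$. The $w(\alpha)$ cells in question form a coset of the group $\{(\eps_j^{(i)}g)_j:g\in\Gamma_{t(\alpha)}\}$, which contains $H_i$. They are thus a union of $i$-lines of boxes, and $\varphi$ has sum $w(\alpha)\nu(x(\alpha))$ on them. By (\ref{target}) the line is balanced. \hfill$\square$

\section{Orders}
We shall use the identities
\begin{equation}\label{binom}
\sum_{x=0}^{N-1}z^x=\sum_{j\ge1}\binom Nj(z-1)^{j-1},\qquad\frac1N\binom Nj=\frac1j\binom{N-1}{j-1}.
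\end{equation}
The second one shows that the denominator of $\binom Nj/N$ divides $\gcd(N,j)$.

\subsection{Obstructions}
Part i) of the next lemma is proved in \cite{DEE} for $d=2$. Part ii) is Boyd's argument \cite{Boyd} for polynomials with coefficients $\pm1$, applied to a pair of lines.

\begin{lemma}\label{obstr}
Suppose that a normal $n$-multimagic hypercube of dimension $d\ge2$ and order $m>1$ exists. Then
\begin{itemize}
\item[i)] $m$ is admissible for $n$;
\item[ii)] $p^{n+1}\le(2m)^{p-1}$ for every prime $p\nmid m$.
\end{itemize}
\end{lemma}
{\bf Proof.} We use the labels $X$ and only the $m^{d-1}$ lines parallel to the first axis.\\
i) For $j\le n+1$ the sum of $\binom x{j-1}$ is the same on all these lines. So it equals $\frac mN\binom Nj=\frac mj\binom{N-1}{j-1}$, and this must be an integer. Suppose that $p\mid m$ and $j=p^{v_p(m)+1}\le n+1$. Then $j\mid N$, so $\binom{N-1}{j-1}=\prod_{i<j}(N-i)/i$ is prime to $p$. As $j\nmid m$, we have a contradiction.\\
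ii) Let $\zeta$ be a primitive $p$-th root of unity, and put $P_L(z)=\sum_{x\in L}z^x$ for a line $L$. If all $P_L(\zeta)$ were equal, then $m^{d-1}$ would divide $(\zeta^N-1)/(\zeta-1)$ in $\Z[\zeta]$. This is impossible, since that element is a unit. So some difference $P_L(\zeta)-P_{L'}(\zeta)$ is non-zero. It is divisible by $(1-\zeta)^{n+1}$, so its norm is a non-zero multiple of $p^{n+1}$. Each of its $p-1$ conjugates has absolute value at most $2m$. \hfill$\square$

\subsection{All large orders}
\begin{theorem}\label{large}
For every $d\ge2$ there is a constant $C_d$ such that the following are equivalent for all $n\ge1$ and $m\ge C_d^{\,n}$.
\begin{itemize}
\item[1.] There is a normal $n$-multimagic hypercube of dimension $d$ and order $m$.
\item[2.] There is a normal perfect $n$-multimagic hypercube of dimension $d$ and order $m$.
\item[3.] $n\le p^{\,v_p(m)+1}-2$ for every prime $p\mid m$.
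\end{itemize}
On the other hand, for every $n\ge2$ there is an $m>2^{n-1}$ for which 3 holds and 1 fails.
\end{theorem}
{\bf Proof.} Clearly 2 implies 1, and 1 implies 3 by Lemma~\ref{obstr}. For the last statement take a prime $m$ between $2^{n-1}$ and $2^n$. It is admissible, but it violates Lemma~\ref{obstr} ii) with $p=2$. It remains to deduce 2 from 3.\\
i) Take $G=(1-z)^{n+1}$, so that $r=n$ and $\Lambda=2^{n+1}$. Put
$$D=\gcd(m,\lcm(1,\dots,n+1)),\qquad R=\max(4^{n+1},2^{k+2},\log N).$$
Admissibility gives $\gcd(N,j)\mid D$ for $j\le n+1$, so $D\mu\in\Z^n$ by (\ref{binom}). The standard bound $\lcm(1,\dots,n+1)\le4^{n+1}$ gives $D\le R$. By taking $C_d$ large we may assume that $m$ exceeds any power of $R$ whose exponent depends only on $d$.\\
ii) Let the $s_i^{(0)}$ be powers of $3$ and the $s_i^{(1)}$ powers of $5$, subject to (\ref{sides}). Then $S=|\Gamma_0|$ and $S'=|\Gamma_1|$ are odd, coprime, and of size $R^{O_d(1)}$. Put $J=\lfloor\sqrt m\rfloor$, and let $\delta\in\{0,1\}$ have the parity of $m$. Since $(m-\delta S)/2-bJ(S+S')\ge SS'$, we can write
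$$m=\delta S+2aS+2a'S'\qquad\mbox{with integers }a,a'\ge bJ.$$
Let $A$ consist of $\delta$ fixed points of type $0$, together with $a$ pairs of type $0$ and $a'$ pairs of type $1$. Lemma~\ref{array} gives a function $h$ with $|h|\le R^{O_d(1)}N^{1/2}$.\\
iii) We show that an integer vector lies very close to $\mu$. Let $\|\theta\|_*\le1$. Then $f=f_\theta$ is a polynomial of degree at most $n$ with $f(0)=0$. Put $t=\lfloor(N-1)/n\rfloor\ge\max(n,N/(2n))$. Newton's formula with step $t$ reads
$$f(x)=\sum_{l=1}^n\Delta_t^lf(0)\binom{x/t}l,\qquad|\Delta_t^lf(0)|\le2^l.$$
We have $|\binom yl|\le y$ for $0\le y\le1$ and $l\ge1$. So $|\theta_j|=|f(j)|\le2^{n+2}n^2/N$ for $1\le j\le n$. Thus each standard basis vector has norm at most $2^{n+2}n^2/N$. Rounding the coordinates of $\mu$ gives $\nu_0\in\Z^n$ with $\|\nu_0-\mu\|\le R^4/N$.\\
iv) Define $\nu:A^d\to\Q^n$ by
$$\nu=\mu+h\cdot(\nu_0-\mu)=\nu_0+(h-1)(\nu_0-\mu).$$
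The first expression gives (\ref{target}) and $\|\nu-\mu\|\le R^{O_d(1)}N^{-1/2}\le R^{-C-1}$. The second shows that $\nu$ is integral, because $D\mid h-1$. Now Proposition~\ref{cube} gives the hypercube. \hfill$\square$

\subsection{The smallest order}
To get below the exponential threshold we impose more conditions, by using a polynomial $G$ of larger degree but with much smaller coefficients. The following estimate is obtained by Atkinson's method \cite{Atk}.

\begin{lemma}\label{fejer}
Let $n$ be large and $P=\lceil\sqrt{n\log n}\rceil$. There is a product $G$ of $\kappa$ factors $1-z^a$, all with $a\le P$, such that $n+1\le\kappa\le n+1+P$ and $\Lambda=e^{O(P)}$.
\end{lemma}
{\bf Proof.} Put $c_a=1-a/(P+1)$ for $1\le a\le P$. Then $\sum c_a=P/2$, and $\sum c_a\cos ax\ge-1/2$ because the Fej\'er kernel is non-negative. With $\lambda=P/(P+1)$ we get
$$\sum_ac_a\log|1-\lambda e^{iax}|=-\sum_{j\ge1}\frac{\lambda^j}j\sum_ac_a\cos ajx\le\tfrac12\log(P+1).$$
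Since $|1-e^{iy}|\le\lambda^{-1/2}|1-\lambda e^{iy}|$, it follows that
$$\prod_a|1-z^a|^{c_a}\le e^{1/4}\sqrt{P+1}\le P+1\qquad(|z|=1).$$
Put $\beta=2(n+1)/P$ and $G=\prod_a(1-z^a)^{\lceil\beta c_a\rceil}$. Then $\kappa$ is as stated, and $|G|\le2^P(P+1)^\beta=e^{O(P)}$ on the unit circle. This bounds each of the at most $P\kappa+1$ coefficients of $G$. \hfill$\square$

\begin{theorem}\label{small}
Fix $d\ge2$, and let $m$ be the smallest order greater than $1$ of a normal $n$-multimagic hypercube of dimension $d$. Then, as $n\to\infty$,
$$(2^{-1/2}-o(1))\sqrt{n\log n}\le\log m\le C'_d\sqrt{n\log n},$$
where $C'_d$ depends only on $d$. The same holds for perfect hypercubes.
\end{theorem}
{\bf Proof.} i) Let $p$ be the least prime not dividing $m$. Lemma~\ref{obstr} ii) shows that $m\to\infty$ with $n$. The product of the primes below $p$ is at most $m$, so $p\le(1+o(1))\log m$ by the prime number theorem. Using the same lemma again,
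$$n\le\frac{(p-1)\log2m}{\log p}\le(1+o(1))\frac{(\log m)^2}{\log\log m}.$$
This gives the lower bound.\\
ii) For the upper bound we construct a perfect hypercube. Take $P$, $G$ and $\kappa$ from Lemma~\ref{fejer}, and put
$$Q=\lcm(1,\dots,P),\qquad D=Q\prod_{p\le P}p^{\lfloor\log_p\kappa\rfloor}.$$
Since $\kappa=O(P^2)$, Chebyshev's bound gives $D\le(P\kappa)^{\pi(P)}=e^{O(P)}$.

Let $R=e^{\gamma P}$, where $\gamma=\gamma(d)$ is so large that $R\ge\max(2^{k+2},r+1,\Lambda,D)$. Choose $s_i^{(0)}=s_i^{(1)}$ of the form $2^jD$, subject to (\ref{sides}). Let $A$ be a single pair, so that the order is $m=2|\Gamma_0|\le R^{O_d(1)}$. Then $\log N\le R$ if $\gamma$ is large, so (\ref{Rcond}) holds.

Write $N=QN'$. All prime factors of $N'$ are at most $P$. Since $G$ divides $(z^Q-1)^\kappa$, we get from (\ref{binom}) that
$$\frac1N\sum_{x<N}z^x\equiv\frac{1+z+\dots+z^{Q-1}}Q\sum_{j=1}^\kappa\frac1{N'}\binom{N'}j(z^Q-1)^{j-1}\pmod G.$$
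For $j\le\kappa$ the number $\gcd(N',j)$ divides $D/Q$. Hence $D\mu\in\Z^r$, and Proposition~\ref{cube} applies with the constant function $\nu=\mu$. As $\kappa\ge n+1$, the resulting hypercube is perfect $n$-multimagic. Its order is $e^{O_d(P)}$. \hfill$\square$

\section{Examples}
We end with some special cases and an application to arrays with unequal sides.

\begin{example}
(Low degrees.)\\
In each dimension, a sufficiently large $m$ is the order of a normal perfect $n$-multimagic hypercube precisely under the following condition.
$$\begin{array}{|c|l|}\hline
n&\mbox{condition on }m\\\hline
1,\ 2&\mbox{none}\\
3,\dots,6&v_2(m)\ne1\\
7&v_2(m)\notin\{1,2\}\\
8,\dots,14&v_2(m)\notin\{1,2\}\mbox{ and }v_3(m)\ne1\\\hline
\end{array}$$
For instance, perfect bimagic cubes exist in all large orders, and perfect trimagic cubes exist in all large orders $m\not\equiv2\pmod4$. For every $n$, all large prime orders occur.
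\end{example}

\begin{example}\label{rect}
(Multimagic rectangles in any dimension.)\\
Let $N=m_1\cdots m_d$ with $d\ge2$. Suppose that all $m_i\ge(4^n+\log N)^{B_d}$, where $B_d$ is a suitable constant. We ask for a filling of $[m_1]\times\dots\times[m_d]$ with $1,\dots,N$ in which parallel axis lines have equal power sums up to degree $n$. Such a filling exists if and only if
$$\frac{m_i}N\binom Nj\in\Z\qquad(1\le i\le d,\ 1\le j\le n+1).$$
Necessity follows as in Lemma~\ref{obstr} i). For sufficiency take $G=(1-z)^{n+1}$, $k=d$ and $R=\max(4^{n+1},2^{d+2},\log N)$. Let $D\le R$ be the least common denominator of the numbers $\binom Nj/N$ with $j\le n+1$. Choose multiples $s_i$ of $D$ such that both $s_i$ and $s_i+D$ satisfy (\ref{sides}). Since $D\mid m_i$ and $m_i\ge s_i^2$, the set $[m_i]$ splits into intervals of these two lengths. Now apply Theorem~\ref{box} to the products of these intervals, with all $\nu_B=\mu$.
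\end{example}

\end{document}
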